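\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Hp}{\mathbb{H}}
\newcommand*{\HU}{\mathcal{H}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\fa}{\mathfrak{a}}
\newcommand*{\fb}{\mathfrak{b}}
\newcommand*{\bw}{\mathbf{w}}
\newcommand*{\ta}{\tilde\alpha}
\newcommand*{\SLZ}{\mathrm{SL}_2(\Z)}
\newcommand*{\hf}[2]{\langle #1,#2\rangle}
\newcommand*{\sumst}{\sideset{}{^*}\sum}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Borcherds Products on Unitary Groups for Meromorphic Modular Forms}
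\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
We extend the multiplicative Borcherds lift for $\mathrm U(1,m)$ over an imaginary quadratic field $\F$ to meromorphic modular forms with poles of any order at points of $\F$ in the upper half-plane. The lifts have Heegner divisors and infinite product expansions, and they transform like theta functions in finitely many Eichler integrals. The extended lift has no obstructions: every integral combination of Heegner divisors occurs, in every real weight. We also decide which meromorphic forms with arbitrary poles have such a lift. For a unimodular lattice with $m>1$, they are exactly those whose poles lie in $\F$.\\
2020 \textit{Mathematics Subject Classification:} 11F27, 11F55, 11G18.\\
\textit{Key words and phrases:} Borcherds product, unitary group, meromorphic modular form, Heegner divisor, theta function

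\section{Introduction and statement of results}

Hofmann \cite{Ho14} carried the multiplicative lift of Borcherds \cite{Bo98} over to unitary groups of signature $(1,m)$. To a weakly holomorphic modular form $f$ he attaches an automorphic form with an infinite product expansion, whose divisor is read off from the principal part of $f$. Not every principal part is available, since the cusp forms of weight $1+m$ impose linear conditions on it \cite{Bo99}. For a large class of lattices, the converse theorem of Yao \cite{Ya} shows that no other construction avoids these conditions, as long as the multiplier system has finite order.

Here we allow $f$ to have poles in the upper half-plane $\Hp$. The lift survives if the poles lie in the field over which the unitary group is defined. It acquires a factor of automorphy of the kind known from theta functions, and the conditions on the principal part disappear.

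Let $\F=\Q(\delta)\subset\C$, where $\delta^2<0$ is the discriminant and $\Im\delta>0$. Let $L$ be an even hermitian lattice over the integers of $\F$, of signature $(1,m)$, with a primitive isotropic vector $\ell$. In this introduction only, $L$ is unimodular, and $\Gamma=\mathrm U(L)$. Choose an isotropic $\ell'\in L\otimes\Q$ with $\hf{\ell}{\ell'}=1$. The symmetric domain is
\[
\HU=\{z=\ell'+s\ell+\sigma\,;\ s\in\C,\ \sigma\perp\ell,\ell',\ N(z):=\hf zz=s+\bar s+\hf\sigma\sigma>0\}.
\]
The group acts by $\gamma\cdot z=\gamma z/j(\gamma,z)$, where $j(\gamma,z)=\hf{\gamma z}{\ell}$.

\begin{definition}\label{def:theta}
A \emph{period datum} consists of a finite-dimensional complex vector space $E$, a non-degenerate hermitian form $h$ on $E$, and a holomorphic map $a:\HU\to E$ such that
\[
a(\gamma\cdot z)=M_\gamma\bigl(a(z)+t_\gamma\bigr)\qquad(\gamma\in\Gamma)
\]
with $M_\gamma\in\mathrm U(E,h)$ and $t_\gamma\in E$. A meromorphic function $\Xi\ne0$ on $\HU$ is \emph{theta-automorphic} of weight $k\in\R$ if $\|\Xi\|^2=|\Xi|^2N^ke^{-h(a,a)}$ is $\Gamma$-invariant, that is, if
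\[
\Xi(\gamma\cdot z)=\chi(\gamma)\,j(\gamma,z)^k\exp\bigl(h(a(z),t_\gamma)+\tfrac12h(t_\gamma,t_\gamma)\bigr)\,\Xi(z),\qquad|\chi(\gamma)|=1.
\]
\end{definition}

For $E=0$ these are ordinary automorphic forms. If $M_\gamma=1$ on a subgroup of finite index, then $a$ is a vector of abelian integrals and the factor of automorphy is that of Appell and Humbert. We write $e(x)=\exp(2\pi ix)$, and $\mathcal E_n(x)=(1-x)\exp(x+\dots+x^n/n)$ for the Weierstrass factors.

\begin{theorem}\label{thm:intro}
Let $f$ be a meromorphic modular form of weight $1-m$ for $\SLZ$ whose poles in $\Hp$ lie in $\F$. Suppose that its expansion $\sum c(n)e(n\tau)$ at the cusp has real coefficients, which are integers for $n<0$. Then there is a meromorphic function $\Xi_f$ on $\HU$ such that:
\begin{enumerate}
\item $\Xi_f$ is theta-automorphic of weight $c(0)/2$. If $f$ has no poles in $\Hp$, then $E=0$. If the poles are simple, then $a$ consists of abelian integrals.
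\item The divisor of $\Xi_f$ is $\frac12\sum_{n<0}c(n)\mathbf H(n)$. Here $\mathbf H(n)$ is the sum of the hyperplanes $\lambda^\perp$ with $\lambda\in L$, $\hf\lambda\lambda=n$.
\item On each Weyl chamber $W$ near the cusp,
\[
\Xi_f(z)=e^{\rho_W(z)}\prod_{k\ge0}\Bigl[e^{-Q_k(z)}\prod_{\substack{\lambda\in K_k\\(\lambda,W)>0}}\mathcal E_{pk}\bigl(e(\hf z\lambda)\bigr)^{c(\hf\lambda\lambda)}\Bigr].
\]
The $K_k$ are the layers of a Lorentzian lattice, $\rho_W$ is a polynomial of degree at most two, $Q_k$ is an explicit finite sum of residues, and the integer $p$ depends on the height of the poles. Without poles one can take $p=0$, and then $Q_k=0$.
\item $\Xi_{f+g}=\Xi_f\,\Xi_g$.
\end{enumerate}
\end{theorem}

For weakly holomorphic $f$, the function $\Xi_f$ is Hofmann's lift, up to a constant. Simple poles suffice to remove all obstructions.

\begin{theorem}\label{thm:intro2}
Every integral combination of Heegner divisors is the divisor of a lift $\Xi_f$ of any prescribed real weight. One can choose $f$ with at most simple poles in $\Hp$, all equivalent to points $n\delta$ with $1\le n\le 1+(m+1)/12$.
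\end{theorem}

One might hope to lift every meromorphic modular form. This is false, and the hypothesis of theorem \ref{thm:intro} is the exact one. We say that $f$ \emph{has a lift} if its regularized theta integral is $-4\log\|\Xi\|$ for a theta-automorphic form $\Xi$ of weight $c(0)/2$.

\begin{theorem}\label{thm:intro3}
Let $m>1$, and let $f$ be as in theorem \ref{thm:intro}, but with arbitrary poles. Then $f$ has a lift if and only if all its poles in $\Hp$ lie in $\F$. It has a lift with $E=0$ if and only if it is weakly holomorphic.
\end{theorem}

For example, if $m=5$, then $1/E_4$ has a lift precisely when $\F=\Q(\sqrt{-3})$. Like Dedekind's eta function, this lift has weight $1/2$ and neither zeros nor poles.

We prove theorems \ref{thm:intro} and \ref{thm:intro2} for all even lattices with an isotropic vector and all $m\ge1$. In that generality, theorem \ref{thm:intro3} takes the following form: $f$ has a lift if and only if the contributions of its poles outside $\F$ cancel. Such cancellation can occur for general lattices. We do not decide whether it occurs for unimodular lattices with $m=1$. When $E\ne0$, we make no claim of finite order for the constants $\chi(\gamma)$, which need not form a character.

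Our computation at the cusp follows the plan of Kudla \cite{Ku}, who treats weakly holomorphic forms by a partial Fourier transform, an orbit decomposition and Kronecker's limit formula. For unitary groups see also \cite{BHKRY} and \cite{Ho22}. We replace unfolding by Stokes' theorem, so that residues take the place of the Hecke operators in the exponential lifts of \cite{Bo95} and \cite{GN}. An additive theta lift of meromorphic forms is studied in \cite{ABS}. The construction of one-forms on ball quotients from theta series is due to Kazhdan \cite{Ka} and Shimura \cite{Sh}.

The idea behind our treatment of the poles comes from Bergeron, Millson and Moeglin \cite{BMM}, who factor the Kudla--Millson form into a holomorphic and an antiholomorphic part. From their work, Stover and Toledo \cite{ST} deduce that on compact quotients the classes of special divisors virtually lie in the span of cup products of $H^1$; they credit the argument to Bergeron. Hill \cite{Hi} has a related result for quotients with cusps. Theorem \ref{thm:intro2} is an explicit function-theoretic counterpart of these cohomological statements.

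Sections \ref{sec:setup} and \ref{sec:int} contain the notation and the theta integral, which is evaluated in section \ref{sec:cusp}. The key step is section \ref{sec:poles}: a pole in $\F$ contributes a finite sum of products of holomorphic and antiholomorphic functions. The three theorems are proved in sections \ref{sec:main}, \ref{sec:div} and \ref{sec:sharp}.

\section{Hermitian lattices and meromorphic modular forms}\label{sec:setup}

\paragraph{The lattice}
Let $V$ be a hermitian space over $\F$ of signature $(1,m)$, $m\ge1$, with form linear in the first argument. Put $V_\C=V\otimes_\F\C$, $q(\lambda)=\hf\lambda\lambda$ and $(\cdot,\cdot)=2\Re\hf\cdot\cdot$. Let $L\subset V$ be an even hermitian lattice, $L'$ its dual for $(\cdot,\cdot)$, and $\Gamma$ the subgroup of $\mathrm U(L)$ acting trivially on $L'/L$. Fix isotropic vectors $\ell\in L$ and $\ell'\in V$ with $L\cap\Q\ell=\Z\ell$ and $\hf\ell{\ell'}=1$. We keep $\HU$ and definition \ref{def:theta}.

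Let $V_0$ be the complement of $\ell$ and $\ell'$, and put $|\sigma|^2=-q(\sigma)$ on $V_{0,\C}$. Vectors of $V$ are written
\[
\lambda=x\ell+y\ell'+\mu,\qquad\text{so that}\qquad\hf z\lambda=\bar x+s\bar y+\hf\sigma\mu.
\]
We have $L\cap\F\ell=\fa\ell$, where $\bar\fa=\Z+\Z\zeta$ and $b:=\Im\zeta>0$. Let $\fb$ be the trace dual of $\bar\fa$. It contains $y$ whenever $\lambda\in L'$. Put
\[
K_k=\{\lambda\in L'\,;\ y=-ik/(2b)\}/\Z\ell\quad(k\in\Z),\qquad\bar K=(L'\cap\ell^\perp)/\fa\ell.
\]
Auxiliary lattices below are $\Z$-lattices of full rank.

\paragraph{The input}
Write $\tau=u+iv$. A meromorphic modular form of weight $1-m$ for the Weil representation $\rho_L$ is a family $f=(f_\beta)_{\beta\in L'/L}$ of meromorphic functions on $\Hp$ with
\begin{equation}\label{eq:weil}
f_\beta(\tau+1)=e(q(\beta))f_\beta(\tau),\quad
f_\beta(-1/\tau)=\frac{(\tau/i)^{1-m}}{\sqrt{|L'/L|}}\sum_{\beta'}e(-(\beta,\beta'))f_{\beta'}(\tau),
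\end{equation}
and with expansions $f_\beta=\sum_{n\ge-n_0}c(n,\beta)e(n\tau)$ for large $v$. It satisfies $f_\beta=f_{-\beta}$. The word \emph{pole} will always mean a pole in $\Hp$. There are finitely many modulo $\SLZ$.

We call $f$ \emph{admissible} if the $c(n,\beta)$ are real, and integral for $n<0$. By \eqref{eq:weil}, $f^c(\tau)=\overline{f(-\bar\tau)}$ is again a modular form, and reality means $f=f^c$. For weakly holomorphic $f$ with integral principal part and $m>1$ this is automatic, because $f-f^c$ is holomorphic of negative weight.

For $\lambda\in L'$ put $f_\lambda=f_{\lambda+L}$ and $c(\lambda)=c(q(\lambda),\lambda+L)$. For $\lambda\notin L'$ put $f_\lambda=0$. Let $\mathbf H(\lambda)$ be the divisor of $\hf z\lambda$ on $\HU$. The Heegner divisor $\mathbf H(n,\beta)$ is the sum of the $\mathbf H(\lambda)$ with $\lambda\in\beta$ and $q(\lambda)=n$. We set
\[
Z(f)=\frac12\sum_\beta\sum_{n<0}c(n,\beta)\,\mathbf H(n,\beta).
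\]

\section{The regularized theta integral}\label{sec:int}

\paragraph{Principal values and residues}
Near $\tau_0=u_0+iv_0$ we use the coordinate $X=(\tau-\tau_0)/(\tau-\bar\tau_0)$. Our integrands have locally the form $G=X^{-n}\varphi$ with $\varphi$ real analytic. Integrals are principal values, obtained by removing $|X|<\varepsilon$ and letting $\varepsilon\to0$. We put
\[
\Res_{\tau_0}G\,d\tau=\lim_{\varepsilon\to0}\frac1{2\pi i}\oint_{|X|=\varepsilon}G\,d\tau.
\]
By Taylor's formula, both limits exist and are continuous in $\varphi$ for the $C^\infty$ topology. Monomials involving $\bar X$ do not contribute to the residue. So it is the usual residue after \emph{freezing} $\bar\tau=\bar\tau_0$.

Let $Y_T$ be $\SLZ\backslash\Hp$ truncated at height $T$, and let $\varpi=du\wedge dv/v^2$. If $G\,d\tau$ is invariant and $T$ lies above its singularities, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
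-\frac1{4\pi}\int_{Y_T}d(G\,d\tau)=\frac1{4\pi}\int_0^1G(u+iT)\,du+\frac i2\sumst_{\tau_0}\Res_{\tau_0}G\,d\tau.
\end{equation}
The star indicates a sum modulo $\SLZ$ in which each term is divided by the order of the stabilizer in $\mathrm{PSL}_2(\Z)$.

\paragraph{The integral}
From now on $f$ is admissible. By \cite{Bo98}, theorem 4.1, the function
\[
F(\tau,z)=v\sum_{\lambda\in L'}f_\lambda(\tau)\,e(-\tau q(\lambda))\,e^{-4\pi vq_z(\lambda)},\qquad q_z(\lambda)=|\hf\lambda z|^2/N(z),
\]
is $\SLZ$-invariant. Put
\[
\Phi_f(z)=\lim_{T\to\infty}\Bigl(\int_{Y_T}F\varpi-c(0)\log T\Bigr).
\]
For weakly holomorphic $f$ this is the integral used in \cite{Ho14}.

\begin{lemma}\label{lem:sing}
The limit exists outside the $\mathbf H(\lambda)$ with $q(\lambda)<0$, $c(\lambda)\ne0$. It is real and $\Gamma$-invariant. Near any $z_0\in\HU$, the function $\Phi_f+\sum_{0\ne\lambda\perp z_0}c(\lambda)\log|\hf z\lambda|^2$ extends real analytically.
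\end{lemma}
\begin{proof}
Fix $T_0>1$ above the poles. The integral over $Y_{T_0}$ is real analytic in $z$. Up to a constant, the remainder is
\[
\sum_{\lambda\ne0}c(\lambda)\int_{T_0}^\infty e^{-4\pi vq_z(\lambda)}\frac{dv}v.
\]
If $c(\lambda)\ne0$, then $-n_0\le q(\lambda)\le q_z(\lambda)$. Hence $c(\lambda)\ll e^{2\pi T_0q_z(\lambda)}$, and $2q_z(\lambda)+n_0$ dominates the positive definite form $2q_z-q$. Apart from finitely many terms, the series therefore converges normally, even in a complex neighborhood of $(z_0,\bar z_0)$. Each integral is $-\log q_z(\lambda)$ plus an entire function of $q_z(\lambda)$. Invariance is clear, and reality follows from $\overline{F(\tau,z)}=F(-\bar\tau,z)$.
\end{proof}

Thus
\[
\Omega_f=\partial\bar\partial\bigl(\Phi_f+c(0)\log N\bigr)
\]
extends to a real analytic $\Gamma$-invariant form on $\HU$.

\begin{lemma}\label{lem:rank}
The form $f$ has a lift if and only if $\Omega_f$ is a finite sum of forms $da\wedge d\bar a'$ with $a,a'$ holomorphic on $\HU$. More precisely, suppose that $\Omega_f=2\sum_{i=1}^n\epsilon_i\,da_i\wedge d\bar a_i$ with $\epsilon_i=\pm1$ and linearly independent $da_i$. Then $a=(a_i)$ and $h=\operatorname{diag}(\epsilon_i)$ form a period datum, and $f$ has a lift for this datum with divisor $Z(f)$.
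\end{lemma}
\begin{proof}
If $f$ has a lift, then $\Omega_f=2\partial\bar\partial h(a,a)$. For the converse, treat $z$ and $\bar z$ as independent variables. This shows that $\omega\otimes\bar\omega'\mapsto\omega\wedge\bar\omega'$ is injective on the tensor product over $\C$ of the holomorphic and the antiholomorphic one-forms. As $\Phi_f$ is real, the tensor of $\Omega_f$ is hermitian, and it can be diagonalized as stated. It is $\Gamma$-invariant, so $\gamma^*da=M_\gamma da$ with $M_\gamma\in\mathrm U(h)$. Integration gives the period datum.

Since $\HU$ is biholomorphic to a ball, there is a meromorphic function $\Xi_1$ with divisor $Z(f)$. By lemma \ref{lem:sing}, the function $\Phi_f+c(0)\log N-2h(a,a)+4\log|\Xi_1|$ is pluriharmonic on $\HU$. So it equals $-4\Re g$ with $g$ holomorphic, and $\Xi_1e^g$ is a lift.
\end{proof}

\section{The expansion at the cusp}\label{sec:cusp}

The poles of $f$ are arbitrary in this section.

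\paragraph{Poisson summation}
The group $\SLZ$ acts from the right on the rows $\eta=(y,\xi)\in\fb^2$. Put $\alpha=y\tau+\xi$, $\ta=\bar y\tau+\bar\xi$ and $d_\eta=4\Im(\bar y\xi)$. The number $d_\eta$ is constant on orbits, and
\begin{equation}\label{eq:alpha}
|\alpha|^2-|\ta|^2=vd_\eta,\qquad|\alpha|^2+|\ta|^2=2\bigl(|yu+\xi|^2+v^2|y|^2\bigr).
\end{equation}
For $\mu\in V_0$, $\sigma_1,\sigma_2\in V_{0,\C}$ and two points $z=(s,\sigma)$, $z'=(s',\sigma')$ define
\begin{align*}
\hat f_{\eta,\mu}&=\frac1b\sum_{x\in\F/\fa}f_{x\ell+y\ell'+\mu}\,e(\Tr(\bar x\xi)),\\
\theta_\mu(\tau;\sigma_1,\sigma_2)&=e^{-\pi\hf{\sigma_1}{\sigma_2}/v}\,e\bigl(-\tau q(\mu)+\hf{\sigma_1}\mu+\hf\mu{\sigma_2}\bigr),\qquad
\Psi_\eta=\sum_\mu\hat f_{\eta,\mu}\theta_\mu,\\
F_\eta(\tau;z,z')&=\exp\Bigl(-\frac\pi v\bigl(s|\alpha|^2+\bar s'|\ta|^2\bigr)\Bigr)\Psi_\eta\bigl(\tau;\alpha\sigma,\overline{\ta}\sigma'\bigr).
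\end{align*}
As a function of $(\eta,\mu)$, $\hat f$ is supported on a lattice and periodic under a smaller one. Both lattices can be chosen independently of $f$. The function $F_\eta$ is entire in $z$ and $\bar z'$. When $z'$ is not mentioned, we mean $z'=z$. In that case
\begin{equation}\label{eq:Feta}
F_\eta=e^{-\pi N\alpha\ta/v}\sum_\mu\hat f_{\eta,\mu}\,e\bigl(-\tau q(\mu)+\alpha(s\bar y+\hf\sigma\mu)+\ta(\bar sy+\hf\mu\sigma)\bigr).
\end{equation}

\begin{lemma}\label{lem:poisson}
We have $F=\frac N4\sum_\eta F_\eta$. For $g\in\SLZ$, with the usual factor of automorphy $J=J(g,\tau)$,
\begin{equation}\label{eq:equiv}
\Psi_\eta(g\tau;\sigma_1/J,\sigma_2/\bar J)=\Psi_{\eta g}(\tau;\sigma_1,\sigma_2),\qquad F_\eta(g\tau)=F_{\eta g}(\tau).
\end{equation}
For $v\ge1/2$,
\begin{equation}\label{eq:bound}
F_\eta(\tau;z,z')\ll\max_\beta|f_\beta(\tau)|\,\exp\Bigl(-\frac\pi{2v}\bigl(N(z)|\alpha|^2+N(z')|\ta|^2\bigr)\Bigr).
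\end{equation}
\end{lemma}
\begin{proof}
Apply Poisson summation in $x$. With $w=\bar sy+\hf\mu\sigma$, the relevant integral is
\[
v\int_\C e^{-4\pi v|x+w|^2/N}e(-x\ta-\bar x\alpha)\,d^2x=\frac N4\,e(w\ta+\bar w\alpha)\,e^{-\pi N\alpha\ta/v}.
\]
Together with \eqref{eq:Feta} this gives the first claim.

The law for $\Psi_\eta$ is immediate for $\tau\mapsto\tau+1$. For $\tau\mapsto-1/\tau$, formula \eqref{eq:weil} applies $(\tau/i)^{1-m}$ times the finite Fourier transform to $\lambda\mapsto f_\lambda$. By Fourier inversion, the transform in $(x,y)$ acts on $\hat f$ as the substitution $(y,\xi)\mapsto(\xi,-y)$. The transform in $\mu$ and the scalar are removed by Poisson summation, since for the self-dual measure
\[
\int\theta_\mu(-1/\tau;\sigma_1/\tau,\sigma_2/\bar\tau)\,e(-(\mu,\mu'))\,d\mu=(\tau/i)^{m-1}\theta_{\mu'}(\tau;\sigma_1,\sigma_2).
\]
The law for $F_\eta$ follows from $\alpha_\eta(g\tau)=\alpha_{\eta g}(\tau)/J$ and the same identity for $\ta$. Finally, \eqref{eq:bound} follows from
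\[
|\theta_\mu|=\exp\Bigl(\frac\pi{2v}\bigl(|\sigma_1|^2+|\sigma_2|^2-|\sigma_1-\sigma_2-2iv\mu|^2\bigr)\Bigr).\qedhere
\]
\end{proof}

Derivatives in $\tau$, $z$ or $z'$ only add polynomial factors to these Gaussian bounds. So, after the poles of $f$ are cleared, the series converge in the $C^\infty$ topology. Principal values and residues may be taken term by term.

\paragraph{Residues}
For $\eta\ne0$ put $G_\eta=F_\eta/(\alpha\ta)$. Let $G_0$ be the coefficient of $\alpha\ta$ in $\Psi_0(\tau;\alpha\sigma,\overline\ta\sigma')$, where $\alpha,\ta$ are now independent variables. For $z'=z$,
\[
G_0=-\frac{\pi q(\sigma)}vF_0-4\pi^2\sum_\mu\hat f_{0,\mu}|\hf\sigma\mu|^2e(-\tau q(\mu)).
\]
By \eqref{eq:equiv}, $g^*(G_\eta d\tau)=G_{\eta g}d\tau$. The sum in \eqref{eq:Feta} is meromorphic in $\tau$. Hence $d(G_\eta d\tau)=-\pi NF_\eta\varpi$ for $\eta\ne0$, and $d(G_0d\tau)=-\pi q(\sigma)F_0\varpi$. Therefore
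\begin{equation}\label{eq:exact}
F\varpi=\frac{s+\bar s}4F_0\varpi-\frac1{4\pi}\sum_\eta d(G_\eta\,d\tau).
\end{equation}

Put $S_{\tau_0,\eta}(z,z')=\frac i2\Res_{\tau_0}G_\eta d\tau$. This is entire in $z$ and $\bar z'$, so it can be evaluated at the point $o=(0,0)$. If $d_\eta\ne0$, then $\alpha\ta$ has exactly one zero $\tau_\eta$ in $\Hp$. Define
\[
P_\eta=S_{\tau_\eta,\eta}(z,o)\ \ (d_\eta>0),\qquad P_\eta=S_{\tau_\eta,\eta}(o,z')\ \ (d_\eta<0),\qquad P_\eta=0\ \ (d_\eta=0).
\]
This depends only on the orbit $O$ of $\eta$, and we also write $P_O$. For $d_\eta>0$ we have $\ta(\tau_\eta)=0$, and
\begin{equation}\label{eq:P}
P_\eta(z)=\frac i2\,e^{-\pi d_\eta s}\Res_{\tau_\eta}\Psi_\eta(\tau;\alpha\sigma,0)\frac{d\tau}{\alpha\ta}.
\end{equation}
If $\tau_\eta$ is not a pole of $f$, this equals $F_\eta(\tau_\eta)/d_\eta=S_{\tau_\eta,\eta}$. Reality of $f$ gives $\overline{G_{(y,\xi)}(\tau;z,z')}=G_{(y,-\xi)}(-\bar\tau;z',z)$. So $P_{(y,-\xi)}=\overline{P_{(y,\xi)}}$ for $z'=z$.

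The \emph{reduced residue} is $R_{\tau_0,\eta}=S_{\tau_0,\eta}-P_\eta$ if $d_\eta\ne0$ and $\tau_0=\tau_\eta$, and $R_{\tau_0,\eta}=S_{\tau_0,\eta}$ otherwise. It vanishes unless $\tau_0$ is a pole of $f$.

\paragraph{Evaluation of the integral}
Let $I=\lim_{T\to\infty}\int_{Y_T}F_0\varpi$, a real constant, and let
\[
\vartheta_1(w)=e(-w/2)\prod_{n\ge0}\bigl(1-e(w+n\zeta)\bigr)\prod_{n\ge1}\bigl(1-e(-w+n\zeta)\bigr).
\]
Fix representatives of $\bar K/\pm1$ once and for all, and form the finite product
\[
\Xi_0(\sigma)=\prod_{\lambda\in\bar K/\pm1,\ \mu\ne0}\Bigl[\vartheta_1(\hf z\lambda)\exp\Bigl(\frac\pi{2b}\bigl(\hf z\lambda^2-2x\hf z\lambda\bigr)\Bigr)\Bigr]^{c(\lambda)}.
\]

\begin{prop}\label{prop:eval}
For large $N(z)$, with $O$ running through $\fb^2/\SLZ$,
\[
\Phi_f+c(0)\log N=\mathrm{const}-4\log\bigl|e^{-Is/8}\,\Xi_0\bigr|+\sum_O\Bigl(2P_O+\sumst_{\tau_0}\sum_{\eta\in O}R_{\tau_0,\eta}\Bigr).
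\]
On all of $\HU$ we have $\Omega_f=\sum^*_{\tau_0}\Omega_{\tau_0}$, where $\Omega_{\tau_0}=\sum_\eta\partial\bar\partial R_{\tau_0,\eta}$.
\end{prop}
\begin{proof}
We integrate \eqref{eq:exact}. The first term gives $-4\log|e^{-Is/8}|$. By \eqref{eq:alpha} and \eqref{eq:bound}, for large $N$ the sum of the $|F_\eta|$ with $y\ne0$ decays exponentially as $v\to\infty$.

The orbits with $d_\eta\ne0$ may therefore be integrated one at a time. On such an orbit, \eqref{eq:alpha} shows that $|\alpha\ta|\to\infty$ locally uniformly in $\tau$, and that $|\alpha\ta|\ge1$ for large $v$. So \eqref{eq:stokes} applies to $\sum_{\eta\in O}G_\eta$, and the boundary term tends to zero. The group $\SLZ$ acts freely on $O$. Thus the $P_\eta$ among the residues add up to $2P_O$.

If $d_\eta=0$ and $\eta\neq0$, then $|\alpha\ta|=|yu+\xi|^2+v^2|y|^2$. We apply \eqref{eq:stokes} to the sum of all these terms and $G_0$. In the boundary term only $y=0$ survives, and up to $o(1)$ it equals
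\begin{equation}\label{eq:bdry}
\sum_{\lambda\in\bar K}c(\lambda)\Bigl(\mathcal G_{N/T}(\hf z\lambda)-\frac\pi b|\hf\sigma\mu|^2\Bigr),
\end{equation}
where
\[
\mathcal G_\varepsilon(w)=\frac1{4\pi b}\sum_{0\ne\xi\in\fb}\frac{e^{-\pi\varepsilon|\xi|^2}}{|\xi|^2}e(2\Re(\xi w)).
\]
This is the Green function of $\C/\bar\fa$, smoothed by the heat kernel. As $\varepsilon\to0$, $\mathcal G_\varepsilon(0)+\log\varepsilon$ converges. For $w\notin\bar\fa$, Kronecker's limit formula reads
\[
\mathcal G_\varepsilon(w)\to-\log|\vartheta_1(w)|^2+2\pi(\Im w)^2/b+\mathrm{const}.
\]
The terms of \eqref{eq:bdry} with $\mu=0$ give $c(0)\log(T/N)+\mathrm{const}+o(1)$. For $w=\hf z\lambda=\bar x+\hf\sigma\mu$ we have
\[
2(\Im w)^2-|\hf\sigma\mu|^2=-\Re(w^2-2xw)-|x|^2.
\]
Hence the other terms tend to $-4\log|\Xi_0|+\mathrm{const}$. This proves the first formula.

The series over $O$ can be differentiated term by term, and $\partial\bar\partial P_O=0$. A derivative of $F_\eta$ in $z$ produces a factor $\alpha$, and one in $\bar z'$ a factor $\ta$. So $\partial\bar\partial G_\eta$ has no denominator, and the series for $\Omega_{\tau_0}$ converges normally for $(z,z')\in\HU\times\HU$. The second formula follows by analytic continuation.
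\end{proof}

\section{The contribution of a pole}\label{sec:poles}

\paragraph{Two formulas}
Let $\tau_0\in\Hp$ be arbitrary, and put
\[
\kappa=\pi/v_0,\quad A=y\tau_0+\xi,\quad B=y\bar\tau_0+\xi,\quad A_X=A-XB,\quad B_X=\bar B-X\bar A.
\]
For a coset $C\subset V_0$ of a lattice, let $\theta_C(\sigma_1,\sigma_2)=\sum_{\mu\in C}\theta_\mu(\tau_0;\sigma_1,\sigma_2)$. There are finitely many disjoint cosets $C$ which cover the support of $\mu\mapsto\hat f_{\eta,\mu}$ and on which this function has a constant value $\hat f_{\eta,C}$. Let $\Delta=\sum_i\partial_{\sigma_{1,i}}\partial_{\bar\sigma_{2,i}}$ in orthonormal coordinates for $|\cdot|$. After freezing, we have for $\eta\ne0$, as Laurent series in $X$,
\begin{equation}\label{eq:frozen}
\begin{split}
\frac i2G_\eta d\tau=-v_0(1-X)^{m-1}&\,\frac{\exp(-\kappa s\bar AA_X-\kappa\bar s'BB_X)}{A_XB_X}\\
&\times\sum_C\hat f_{\eta,C}(\tau)\bigl(e^{X\Delta/\kappa}\theta_C\bigr)(A_X\sigma,\overline{B_X}\sigma')\,dX.
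\end{split}
\end{equation}
Indeed, freezing gives $(v,\alpha,\ta)=(v_0,A_X,B_X)/(1-X)$, $\bar\alpha=\bar A$ and $\overline\ta=B$, and we have $d\tau=2iv_0(1-X)^{-2}dX$. It turns $\theta_\mu(\tau;\sigma_1/(1-X),\sigma_2/(1-\bar X))$ into
\[
e(-\bar\tau_0q(\mu))\exp\Bigl(\frac\kappa{1-X}\sum_j(\sigma_{1,j}-2iv_0\mu_j)(\bar\sigma_{2,j}-2iv_0\bar\mu_j)\Bigr).
\]
Now \eqref{eq:frozen} follows from $\exp(X\partial_t\partial_{t'}/\kappa)e^{\kappa tt'}=(1-X)^{-1}e^{\kappa tt'/(1-X)}$.

Next, for $\lambda\in V_\C$ consider the operator
\[
(U_\lambda\phi)(w)=\exp\bigl(-\kappa\hf w\lambda+\tfrac\kappa2q(\lambda)\bigr)\phi(w-\lambda),\qquad U_\lambda U_{\lambda'}=e^{i\kappa\Im\hf\lambda{\lambda'}}U_{\lambda+\lambda'}.
\]
It acts on functions on $V_\C$, and on functions on $V_{0,\C}$ if $\lambda\in V_{0,\C}$. Let $U_{t_1,t_2}$ act as $U_{t_1}$ in $\sigma_1$ and as the complex conjugate of $U_{t_2}$ in $\sigma_2$. For $\tau=\tau_0$, substitution gives
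\begin{equation}\label{eq:ell}
U_{\tau_0\mu_1+\mu_2,\;\bar\tau_0\mu_1+\mu_2}\,\theta_\mu=e\bigl(-(\mu_2,\mu+\tfrac12\mu_1)\bigr)\,\theta_{\mu+\mu_1}.
\end{equation}
So these operators fix $\theta_C$ if $\mu_1,\mu_2$ lie in a small enough lattice of $V_0$.

\paragraph{Theta series and their integrals}
For the rest of this section let $\tau_0\in\F$. Then $\kappa\Im\hf\cdot\cdot$ takes values in $\pi\Q$ on $V$. By a \emph{theta function} we mean an entire function $\vartheta$ on $V_{0,\C}$ fixed by the $U_\lambda$ for $\lambda$ in some lattice of $V_0$. For a given lattice these functions form a finite-dimensional space, and $\vartheta(\sigma)\ll e^{\kappa|\sigma|^2/2}$. For $m=1$ they are the constants.

Since $\tau_0\in\F$, we can take $\mu_2=-\bar\tau_0\mu_1$ or $\mu_2=-\tau_0\mu_1$ in \eqref{eq:ell}. Thus $\theta_C$ is a theta function in $\sigma_1$ and the conjugate of one in $\sigma_2$, for a fixed lattice. Hence it is a finite sum
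\begin{equation}\label{eq:split}
\theta_C(\sigma_1,\sigma_2)=\sum\vartheta(\sigma_1)\overline{\vartheta'(\sigma_2)}.
\end{equation}

Let $\vartheta$ be a theta function and $\mathfrak C\subset\F$ a coset of a lattice. For $w=w_0\ell'+w_1\ell+\bw\in V_\C$ put
\begin{gather*}
\Theta_A(z,w)=\exp\bigl(-\kappa\bar A((A-w_0)s+w_1)\bigr)\,\vartheta\bigl((A-w_0)\sigma+\bw\bigr),\\
\cI_A=\frac{\Theta_A}{A-w_0}\quad(A\ne0),\qquad\cI_0=\frac{\Theta_0(z,w)-\Theta_0(o,w)}{-w_0},
\end{gather*}
and let $\Theta=\sum_{A\in\mathfrak C}\Theta_A$ and $\cI=\sum_{A\in\mathfrak C}\cI_A$. We have $\Theta_A\ll\exp(-\kappa N|A|^2/2+O(|A|))$. So both series are holomorphic for $z\in\HU$, the first for all $w$ and the second for small $w$.

\begin{prop}\label{prop:mod}
There is a subgroup $\Gamma'$ of finite index in $\Gamma\cap\mathrm{SU}(V)$ such that for $\gamma\in\Gamma'$,
\[
\Theta(\gamma\cdot z,\gamma w)=j(\gamma,z)\,\Theta(z,w),\qquad\gamma^*d\cI(\cdot,\gamma w)=d\cI(\cdot,w).
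\]
\end{prop}
\begin{proof}
Let $\mathcal F$ be the Hilbert space of functions $\phi(w)=e^{-\kappa\bar w_0w_1}\psi(w_0,\bw)$, where $\psi$ is holomorphic in $\bw$ and square integrable. The measure is $d^2w_0$ times the probability measure proportional to $e^{-\kappa|\bw|^2}$. The operator $U_{x\ell}$ multiplies $\psi$ by $e^{-2i\kappa\Im(w_0\bar x)}$, and $U_{y\ell'}$ translates $w_0$. So $\mathcal F$ is the irreducible representation of the Heisenberg group of $V_\C$, realized as a Schr\"odinger model tensored with a Fock model.

We use three classical facts, see \cite{We} and \cite{Ig}.
\begin{enumerate}
\item[(a)] The metaplectic double cover acts on $\mathcal F$ by unitary operators $\omega(g)$ with $\omega(g)U_\lambda\omega(g)^{-1}=U_{g\lambda}$.
\item[(b)] Up to a scalar, only one bounded functional vanishes on the images of a full system of creation operators, namely the pairing with its vacuum vector.
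\item[(c)] A distribution vector fixed by the $U_\lambda$ for a lattice of $V$ is fixed up to sign by $\omega(\gamma)$ for $\gamma$ in a congruence subgroup.
\end{enumerate}
Fact (c) is the transformation law of theta series with rational characteristics. Indeed, in the Schr\"odinger model of a rational polarization, such a vector is a finite combination of Dirac combs on cosets of a lattice.

The derivative of $U_{t\lambda}$ at $t=0$ is $\partial_\lambda^*-\partial_\lambda$. Here $\partial_\lambda$ is the holomorphic derivative in the direction $\lambda$, and $\partial_\lambda^*=-\kappa\hf w\lambda-\hf\ell\lambda\,\partial/\partial\bar w_0$ is its adjoint. We have $[\partial_\lambda,\partial_{\lambda'}^*]=-\kappa\hf\lambda{\lambda'}$. So $\partial_z$ and the $\partial_\lambda^*$ with $\lambda\perp z$ form a full system of creation operators. The functional
\[
\ev_z(\phi)=\int_\C\phi(Az)\,d^2A
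\]
vanishes on their images, since the integrand becomes a derivative in $A$ or in $\bar A$. It is holomorphic in $z$. It is the pairing with the smooth vector $\psi=\exp(-\kappa\bar s|w_0|^2-\kappa\bar w_0\hf\bw\sigma)$, whose squared norm is $\pi/(\kappa N(z))$.

For $g$ above $\mathrm U(V_\C)$, facts (a) and (b) give $\ev_{g\cdot z}\circ\,\omega(g)=\epsilon(g,z)\ev_z$. The scalar is holomorphic in $z$. Comparing norms, its absolute value is $|j(g,z)|$. So it equals $\epsilon(g)j(g,z)$ with a continuous character $\epsilon$. As $\mathrm{SU}(V_\C)$ is perfect, $\epsilon=\pm1$ above this group. The representation $\epsilon^{-1}\omega$ descends to $\mathrm U(V_\C)$.

The distribution vector $\phi_*$ given by $\psi=\sum_{A\in\mathfrak C}\delta_A\otimes\vartheta$ is fixed by a lattice of $V$. By (c), it is fixed by $\epsilon^{-1}\omega(\Gamma')$ for some $\Gamma'$ of finite index. We claim that the part of degree $n$ in $w$ of $\Theta(z,w)$ is $\ev_z(\partial_w^n\phi_*)/n!$. Both expressions depend only on $w$ modulo $\C z$, and for $w_0=0$ the claim is Taylor's formula. Since $\omega(\gamma)\partial_w=\partial_{\gamma w}\omega(\gamma)$, the first law follows.

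By the definitions, $d\cI(z,w)$ is the derivative of $\Theta(z,w)$ in the variable $w$ in the direction $dz=ds\,\ell+d\sigma$. Moreover $d(\gamma\cdot z)\equiv\gamma\,dz/j(\gamma,z)$ modulo $\gamma z$. So the first law implies the second.
\end{proof}

\paragraph{Factorization}
The operator
\[
\Box=\partial_{w_0}\partial_{\bar w_1'}+\partial_{w_1}\partial_{\bar w_0'}-\sum_i\partial_{\bw_i}\partial_{\bar\bw_i'}
\]
is dual to the hermitian form. So it is invariant under the simultaneous action of $\mathrm U(V_\C)$ on $w$ and $w'$.

\begin{prop}\label{prop:factor}
Let $\tau_0\in\F$ be a pole of order at most $\nu$. Then $\sum_\eta R_{\tau_0,\eta}(z,z')$ converges normally on $\HU\times\HU$. It is a linear combination of the functions
\[
\Box^j\bigl[\cI(z,w)\overline{\cI'(z',w')}\bigr]_{w=w'=0},\qquad0\le j<\nu,
\]
where $\cI,\cI'$ belong to a finite set of series as above that does not depend on $f$.
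\end{prop}
\begin{proof}
The map $\eta\mapsto(A,B)$ is a linear automorphism of $\F^2$. So $\hat f$ is a finite sum of products $\varphi(\tau)1_{\mathfrak C}(A)1_{\mathfrak C'}(B)1_C(\mu)$, where $\varphi$ is a linear combination of the $f_\beta$. Fix one such product and one summand of \eqref{eq:split}. Let $\cI$ and $\cI'$ belong to $(\mathfrak C,\vartheta)$ and $(\mathfrak C',\vartheta')$. We claim that the resulting part of $R_{\tau_0,\eta}$ is
\begin{equation}\label{eq:box}
-v_0\Res_{X=0}\ \varphi(\tau)(1-X)^{m-1}\,e^{-X\Box/\kappa}\bigl[\cI_A(z,w)\overline{\cI'_B(z',w')}\bigr]_{w=w'=0}\,dX.
\end{equation}
On the bracket, $\partial_{w_1}$ acts as $-\kappa\bar A$ and $\partial_{\bar w_1'}$ as $-\kappa B$. Hence the exponential substitutes $w_0=XB$ and $\bar w_0'=X\bar A$, and it applies $e^{X\Delta/\kappa}$ to $\vartheta\,\overline{\vartheta'}$.

If $AB\ne0$, this is \eqref{eq:frozen}. If exactly one of $A,B$ vanishes, then $\tau_0=\tau_\eta$. The term subtracted in $\cI_0$ or $\cI'_0$ is the value at $z=o$ or $z'=o$, respectively, so it removes exactly $P_\eta$. If $A=B=0$, then $\cI_0$ at $w_0=0$ is the derivative of $\vartheta$ along $\sigma$, and likewise for $\cI_0'$. The computation of \eqref{eq:frozen} applies to $G_0$ as well, provided that we take the coefficient of $A_XB_X$ instead of dividing by it. This gives \eqref{eq:box} again.

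Now sum over $A\in\mathfrak C$ and $B\in\mathfrak C'$. Only the powers $\Box^j$ with $j<\nu$ contribute to the residue.
\end{proof}

Choose representatives of the poles in $\F$, and a bound $\nu$ for their orders. Let $\cA$ be the span of the Taylor coefficients in $w$, of degree less than $\nu$, of all series $\cI$ attached to them. Choose one group $\Gamma'$ for all these series. Then:
\begin{itemize}
\item $\cA$ has finite dimension. It contains no non-zero constant, because its elements tend to zero for $\sigma=0$, $s\to+\infty$.
\item By proposition \ref{prop:mod}, the $\Gamma'$-module $d\cA$ is a quotient of a sum of copies of the $\operatorname{Sym}^jV_\C$, $0\le j<\nu$.
\item Each $\Omega_{\tau_0}$ with $\tau_0\in\F$ is $\Gamma'$-invariant and lies in the span of $d\cA\wedge d\bar\cA$.
\end{itemize}

\section{The main theorem}\label{sec:main}

Fix a large number $N_0$. A \emph{Weyl chamber} near the cusp is a component $W$ of the set where $N(z)>N_0$ and $\Im\hf z\lambda\ne0$ for all $\lambda\in K_0$ with $q(\lambda)<0$, $c(\lambda)\ne0$. We write $(\lambda,W)>0$ if $\Im\hf z\lambda>0$ on $W$. Let $\eta(k,n,l)\in\fb^2$ be defined by
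\begin{equation}\label{eq:matrix}
\begin{pmatrix}\Tr(y\zeta)&\Tr(\xi\zeta)\\\Tr y&\Tr\xi\end{pmatrix}=\begin{pmatrix}k&l\\0&n\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $L$ be an even hermitian lattice of signature $(1,m)$, $m\ge1$, with a primitive isotropic vector $\ell$. Let $f$ be admissible, and suppose that its poles lie in $\F$ and have order at most $\nu\ge0$. Then there are a period datum $(E,h,a)$ and a meromorphic function $\Xi_f$ on $\HU$ such that:
\begin{enumerate}
\item $\Xi_f$ is theta-automorphic of weight $c(0,0)/2$ for $\Gamma$, and $\Phi_f+4\log\|\Xi_f\|$ is constant. The components of $a$ lie in $\cA$. On $\Gamma'$, the representation $M_\gamma$ is a sum of copies of the duals of $\operatorname{Sym}^jV_\C$, $0\le j<\nu$. In particular, $E=0$ if $\nu=0$, and $\Gamma'$ acts by translations if $\nu=1$.
\item The divisor of $\Xi_f$ is $Z(f)$.
\item Let $p\ge0$ be an integer such that every pole has imaginary part less than $pb$, and put $Q_k=\sum_{n=1}^{pk}\sum_{l\bmod k}P_{\eta(k,n,l)}$, with $P_\eta$ from \eqref{eq:P}. If $N_0$ is large enough, then on each Weyl chamber $W$ there is a normally convergent expansion
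\[
\Xi_f(z)=e^{\rho_W(z)}\prod_{k\ge0}\Bigl[e^{-Q_k(z)}\prod_{\substack{\lambda\in K_k\\(\lambda,W)>0}}\mathcal E_{pk}\bigl(e(\hf z\lambda)\bigr)^{c(\lambda)}\Bigr].
\]
The powers are defined by the logarithmic series. The function $\rho_W+Is/8$ is a polynomial in $\sigma$ of degree at most two, and at most one if $f$ has no poles.
\item $\Xi_{f+g}=\Xi_f\,\Xi_g$ for any two such forms.
\end{enumerate}
\end{theorem}

\begin{proof}
For large $N(z)$ we define
\begin{equation}\label{eq:Xi}
\Xi_f(z)=e^{-Is/8}\,\Xi_0(\sigma)\exp\Bigl(-\sum_{O,\ d_\eta>0}P_O(z)\Bigr).
\end{equation}
To see that the series converges, choose $\eta\in O$ with $\tau_\eta$ in the standard fundamental domain. We have $d_\eta=4|y|^2\Im\tau_\eta$. So $|y|^2$ and $\Im\tau_\eta$ are $O(d_\eta)$, and the number of orbits grows polynomially with $d_\eta$.

For a pole $\tau_0\in\F$, the number $\ta(\tau_0)=\bar y(\tau_0-\tau_\eta)$ lies in a fixed lattice of $\F$. Hence either $\tau_\eta=\tau_0$ or $|\tau_\eta-\tau_0|\gg d_\eta^{-1/2}$. If $\tau_\eta$ is not a pole, it follows that $f(\tau_\eta)\ll e^{C_1d_\eta}$. Then \eqref{eq:bound} gives $P_\eta\ll e^{(C_1-\pi N/2)d_\eta}$. If $\tau_\eta$ is a pole, then \eqref{eq:P} involves at most $\nu$ derivatives of the $\theta_\mu$. The same bound holds, locally uniformly, by the formula for $|\theta_\mu|$.

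\noindent\textit{1), 2)} Put $R_f=\sum^*_{\tau_0}\sum_\eta R_{\tau_0,\eta}$. By proposition \ref{prop:factor}, we may now rearrange the series in proposition \ref{prop:eval}. For large $N$ this gives
\begin{equation}\label{eq:final}
\Phi_f=-4\log|\Xi_f|-c(0)\log N+R_f+\mathrm{const}.
\end{equation}
The function $R_f$ is real and lies in the span of $\cA\cdot\bar\cA$. So $R_f=2\sum\epsilon_i|a_i|^2$, with $\epsilon_i=\pm1$ and linearly independent $a_i\in\cA$. As $\cA$ contains no non-zero constant, the $da_i$ are independent too.

Lemma \ref{lem:rank} provides the period datum and a lift with divisor $Z(f)$. By \eqref{eq:final}, this lift is a constant multiple of $\Xi_f$ for large $N$. So it continues $\Xi_f$ to $\HU$. The span of the $da_i$ is a $\Gamma'$-submodule of $d\cA$ dual to $E$. The $\operatorname{Sym}^jV_\C$ are irreducible under $\Gamma'$ by Borel's density theorem, and the assertion on $M_\gamma$ follows.

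\noindent\textit{4)} The exponents in $\Xi_0$, the number $I$ and the functions $P_O$ are linear in $f$.

\noindent\textit{3)} The left side of \eqref{eq:matrix} identifies $\fb^2$ with the integral $2\times2$ matrices, and its determinant is $bd_\eta$. So the orbits in \eqref{eq:Xi} are represented by the $\eta(k,n,l)$ with $k,n\ge1$ and $l$ modulo $k$. For these,
\[
y=-\frac{ik}{2b},\qquad\tau_\eta=\frac{n\zeta-l}k,\qquad\alpha(\tau_\eta)=n,\qquad\Tr(\bar x\xi)=n\bar x-\tau_\eta\Tr(\bar xy).
\]
Let $n>pk$. Then $\tau_\eta$ lies above all poles, and
\[
P_\eta=\frac{F_\eta(\tau_\eta)}{d_\eta}=\frac1{nk}\sum_{\lambda\in K_k/\fa\ell}f_\lambda(\tau_\eta)\,e\bigl(-q(\lambda)\tau_\eta+n\hf z\lambda\bigr).
\]
Insert the Fourier series of $f_\lambda$. The sum over $l$ retains the indices in $q(\lambda)+k\Z$. Adding $\bar\zeta\ell$ to $\lambda$ adds $k$ to $q(\lambda)$ and $\zeta$ to $\hf z\lambda$. Therefore
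\begin{equation}\label{eq:tail}
\sum_{l\bmod k}P_{\eta(k,n,l)}=\frac1n\sum_{\lambda\in K_k}c(\lambda)\,e(n\hf z\lambda).
\end{equation}
For $\lambda\in K_k$, $k\ge1$, we have
\[
\Im\hf z\lambda=\frac{kN}{4b}+\frac bk\bigl(q(\lambda)+|\mu-y\sigma|^2\bigr).
\]
This is positive if $c(\lambda)\ne0$ and $N$ is large. An element of $K_k$ is determined by $q(\lambda)$, $\mu$ and $\lambda+L$. So with $v=nb/k$, the sum of absolute values on the right of \eqref{eq:tail} is
\[
\ll\exp\bigl(C_2(v+1/v)-\pi Nnk/(2b)\bigr).
\]
If $p\ge1$, this uses that the Fourier series of $f$ converges absolutely at height $pb$. If $p=0$, it uses the bound $c(n,\beta)\ll e^{C_3\sqrt n}$ for weakly holomorphic forms. As $v+1/v\ll nk$, the sum over $k,n,\lambda$ converges absolutely for large $N$. Since $\log\mathcal E_{pk}(x)=-\sum_{n>pk}x^n/n$, we obtain the factors with $k\ge1$.

The products $\vartheta_1$ in $\Xi_0$ contain one factor $1-e(\hf z\lambda)$ for each pair $\pm\lambda\in K_0$ with $\mu\ne0$ and $c(\lambda)\ne0$. All but finitely many have $(\lambda,W)>0$. The others are reversed by $1-e(-x)=-e(-x)(1-e(x))$. The factors with $\mu=0$ in the statement form a non-zero constant. This gives the factor with $k=0$ and the polynomial $\rho_W$.

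The quadratic part of $\rho_W$ is $\frac\pi{4b}\sum_{\lambda\in\bar K}c(\lambda)\hf\sigma\mu^2$. It is a multiple of the constant term of $\partial_\alpha^2\Psi_0(\tau;\alpha\sigma,0)|_{\alpha=0}$, a modular form of weight two by \eqref{eq:equiv}. If $f$ has no poles, this constant term vanishes by the residue theorem.
\end{proof}

\section{Prescribed divisors and weights}\label{sec:div}

\begin{theorem}\label{thm:div}
Let $L$ be as in theorem \ref{thm:main}, and put $r=1+\lfloor(m+1)/12\rfloor$. Let $Z$ be a finite integral combination of the $\mathbf H(n,\beta)$, and let $k\in\R$. Then there is an admissible $f$, with at most simple poles in the orbits of $\delta,2\delta,\dots,r\delta$ and no others, such that $\Xi_f$ has divisor $Z$ and weight $k$. The group $\Gamma'$ and the finite-dimensional space $\cA$ of abelian integrals can be chosen independently of $Z$ and $k$.
\end{theorem}
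\begin{proof}
Choose a Fourier polynomial $f_0$ with coefficients $c(n,\beta)=c(n,-\beta)$, $n\le0$, integral for $n<0$, which gives the divisor $Z$ and has $c(0,0)=2k$. The points $n\delta$ are inequivalent and not elliptic. So a product of $r$ forms of weight $12$ yields a holomorphic modular form $g$ with constant term $1$, whose zeros are simple and form the orbits of $\delta,\dots,r\delta$.

By \cite{Bo99}, theorem 3.1, the obstructions to prescribing the non-positive part of a weakly holomorphic form of weight $1-m+12r$ for $\rho_L$ are the holomorphic forms of weight $1+m-12r$ for the dual representation. This weight is negative, so there are none. Let $\tilde f$ be such a form with the same non-positive part as $gf_0$. Then $f_1=\tilde f/g$ has non-positive part $f_0$. Apply theorem \ref{thm:main} to $f=(f_1+f_1^c)/2$, with $\cA$ and $\Gamma'$ formed for the points $\delta,\dots,r\delta$ and $\nu=1$.
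\end{proof}

\section{Poles outside the field}\label{sec:sharp}

For a set $\Sigma$ of classes of poles put $\Omega_\Sigma=\sum^*_{\tau_0\in\Sigma}\Omega_{\tau_0}$.

\begin{theorem}\label{thm:sharp}
Let $f$ be admissible, and let $\Sigma$ be the set of classes of its poles outside $\F$.
\begin{enumerate}
\item The form $f$ has a lift if and only if $\Omega_\Sigma=0$.
\item If $L$ is unimodular and $m>1$, then $f$ has a lift if and only if $\Sigma$ is empty. It has a lift with $E=0$ if and only if it has no poles.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in the second part. For instance, if $\F=\Q(i)$ and $f_{i\beta}=-f_\beta$, then $F=0$, wherever the poles lie.

\paragraph{Separating the terms}
For the moment let $\Sigma$ be any set of classes of poles. To a pair $(\tau_0,\eta)$ attach $r=\kappa|A|^2$ and $r'=\kappa|B|^2$, so that $r-r'=\pi d_\eta$. By \eqref{eq:alpha}, only finitely many pairs have $r+r'$ below a given bound. For $r,r'>0$ let $R_{r,r'}$ be the starred sum of the $R_{\tau_0,\eta}$, $\tau_0\in\Sigma$, with these values. By \eqref{eq:frozen},
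\begin{equation}\label{eq:rr}
R_{r,r'}(z,z')=e^{-rs-r'\bar s'}\sum_n(s+\bar s')^n\varphi_n(\sigma,\sigma'),
\end{equation}
where $n$ is less than the highest order of a pole. Each $\varphi_n$ is a finite sum of functions obtained from the $\theta_C(A\sigma,B\sigma')$ by differential operators with polynomial coefficients.

With $\bar z$ replaced by $\bar z'$, the coefficient of $ds\wedge d\bar s$ in $\Omega_\Sigma$ is $\sum_{r,r'>0}\partial_s\partial_{\bar s'}R_{r,r'}$. A series of this shape determines its terms, as one sees by letting $\Re s$ and $\Re s'$ tend to infinity. In particular, $\Omega_\Sigma=0$ implies that every $R_{r,r'}$ vanishes.

\begin{proof}[Proof of the theorem]
\textit{1)} If $\Omega_\Sigma=0$, then $f$ has a lift by proposition \ref{prop:factor} and lemma \ref{lem:rank}.

Conversely, suppose that $f$ has a lift. The form $\Omega_\Sigma$ is $2\partial\bar\partial h(a,a)$ minus the contributions of the poles in $\F$. So it is $\Gamma'$-invariant and is built from a finite-dimensional $\Gamma'$-stable space of holomorphic one-forms. Let $\gamma\in\Gamma'$ be unipotent and fix $\ell$. Then $\gamma^*$ commutes with $\partial_s$. Let $\Pi$ be its characteristic polynomial on that space. With $\gamma$ acting on $z$ only, we get
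\begin{equation}\label{eq:kill}
\Pi(\gamma^*)\,\partial_s\partial_{\bar s'}R_{r,r'}=0\qquad\text{for all }r,r'>0.
\end{equation}
Note that $AB\ne0$ whenever $\tau_0\notin\F$ and $\eta\ne0$.

\emph{The case $m>1$.} For a suitable $0\ne t\in V_0$ we can take the Eichler transformation
\[
\gamma:(s,\sigma)\mapsto\bigl(s+\hf\sigma t-\tfrac12q(t),\ \sigma-t\bigr).
\]
Fix $r,r'$. For $x\in V_{0,\C}^2$ define $U_x$ on functions of $(\sigma,\sigma')$ as in section \ref{sec:poles}, with $\kappa$ replaced by $r$ in the first and by $r'$ in the second variable. If $R_{r,r'}\ne0$, its leading coefficient $\varphi$ in \eqref{eq:rr} satisfies $\Pi(U_{(t,0)})\varphi=0$ by \eqref{eq:kill}.

By \eqref{eq:ell}, the non-zero function $\theta_C(A\sigma,B\sigma')$ is fixed by the $U_x$ for $x$ in a lattice $\Lambda\subset V_{0,\C}^2$ with
\[
\Q\Lambda=\bigl\{\bigl((\tau_0\mu_1+\mu_2)/A,\ (\bar\tau_0\mu_1+\mu_2)/B\bigr)\,;\ \mu_1,\mu_2\in V_0\bigr\}.
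\]
In particular these $U_x$ commute. As $\tau_0\notin\F$, we have $(t,0)\notin\Q\Lambda$.

Let $\mathcal M(\Lambda)$ be the space of entire functions of $(\sigma,\bar\sigma')$ whose images under these $U_x$ span a finite-dimensional space. It depends only on $\Q\Lambda$ and is stable under all $U_x$. It is also stable under differential operators with polynomial coefficients, because conjugation by $U_x$ changes a coordinate or a partial derivative only by a constant.

The space $\mathcal M(\Lambda)$ is graded by the generalized eigencharacters of $\Lambda$. The operator $U_x$ shifts the grading by its commutator with $\Lambda$. The commutator comes from a non-degenerate alternating form, so the shift has infinite order if $x\notin\Q\Lambda$. For such $x$, every non-zero polynomial in $U_x$ is injective on $\mathcal M(\Lambda)$.

Write $\varphi=\sum\varphi^{(i)}$ with $0\ne\varphi^{(i)}\in\mathcal M(\Lambda_i)$, for lattices as above with distinct $\Q\Lambda_i$. For $i>1$ choose $x_i\in\Lambda_i\setminus\Q\Lambda_1$. To the equation $\Pi(U_{(t,0)})\varphi=0$ apply, one after another, non-zero polynomials in the $U_{x_i}$ that annihilate the $i$-th summand. The result says that a product of injective operators annihilates $\varphi^{(1)}$, which is absurd. So all $R_{r,r'}$ vanish.

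Only the terms with $\eta=0$ remain in $\Omega_\Sigma$, and they do not involve $ds$. Thus $\Omega_\Sigma$ vanishes on every complex line through the cusp $\ell$. By invariance, the same holds for the $\Gamma'$-translates of $\ell$, which are dense in the boundary. Hence $\Omega_\Sigma=0$.

\emph{The case $m=1$.} Take $\gamma:s\mapsto s+t\delta$ with $t\in\Q^\times$. By \eqref{eq:kill}, $R_{r,r'}\ne0$ implies $\Pi(e^{-rt\delta})=0$. So we need keep only the pairs $(\tau_0,\eta)$ for which $|\delta|r/\pi$ lies in one of finitely many classes modulo $\Q$. Modulo $\Q$, this number is
\[
\frac{|\delta|}{v_0}\bigl(|\tau_0|^2|y|^2+2u_0\Re(\bar y\xi)+|\xi|^2\bigr).
\]
As $\tau_0\notin\F$, one of the three coefficients is irrational. Apply a $\Q$-linear map $\R/\Q\to\Q$ that does not annihilate it. We see that the triples $(|y|^2,\Re(\bar y\xi),|\xi|^2)$ of the retained $\eta$ lie on finitely many rational affine planes.

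Each plane prescribes the value of a non-zero rational hermitian form in $\eta$. By diagonalization and the divisor bound, there are $O(Y^{2+\varepsilon})$ retained $\eta$ with $|\eta|\le Y$. If $d_\eta\ne0$ is also prescribed, the triples lie on a plane section of one sheet of a two-sheeted hyperboloid. A strictly convex plane arc of length $O(Y^2)$ contains $O(Y^{4/3})$ lattice points \cite{Ja}. So there are $O(Y^{4/3+\varepsilon})$ such $\eta$, uniformly in $d_\eta$.

Write $\Omega_\Sigma=\phi\,N^{-2}ds\wedge d\bar s$, so that $\phi$ is a $\Gamma'$-invariant function. By \eqref{eq:frozen}, the contribution of $\eta$ to $N\,\partial\phi/\partial\Im s$ is $e^{-\pi id_\eta\Im s}$ times a function of $N$. That function is zero for $d_\eta=0$, and it is $O(Ne^{-C_4N|\eta|^2})$ with $C_4>0$. By Parseval's identity, the mean square of $N\,\partial\phi/\partial\Im s$ on a closed horocycle is
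\[
\ll N^2\cdot N^{-2/3-\varepsilon}\cdot N^{-1-\varepsilon}\longrightarrow0\qquad(N\to0).
\]
These horocycles equidistribute in the unit tangent bundle of $\Gamma'\backslash\HU$ \cite{Sa}. So $\phi$ is constant. It tends to zero as $N\to\infty$, hence $\Omega_\Sigma=0$.

\noindent\textit{2)} A lift with $E=0$ forces $\Omega_f=0$. By the first part and theorem \ref{thm:main}, it therefore suffices to show that $\Omega_\Sigma\ne0$ for every non-empty set $\Sigma$ of classes of poles.

The existence of a lift does not depend on $\ell'$. Choose a complement $D$ of $\fa\ell$ in $L\cap\ell^\perp$, as modules over the integers of $\F$, and take $\ell'\perp D$. Then $D$ is even, unimodular and definite of positive rank. So $-q$ takes all large integer values on $D$. By \eqref{eq:Feta},
\[
G_{(0,\xi)}=\frac{f(\tau)}{b|\xi|^2}\,e^{-\pi N|\xi|^2/v}\sum_{\mu\in D}e\bigl(-\tau q(\mu)+(\sigma,\bar\xi\mu)\bigr).
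\]
The pairs with $r=r'>0$ have $d_\eta=0$. Their starred sum unfolds to a sum over the pairs $(\tau_1,(0,\xi))$, where $0\ne\xi\in\fb$ and $\tau_1$ runs modulo $\Z$ through the poles in the classes of $\Sigma$. Here $r=\pi|\xi|^2/\Im\tau_1$. Take $r$ minimal. Then $\xi$ runs through the shortest vectors of $\fb$, and $\tau_1$ through the finitely many poles of greatest height.

Let $\nu$ be the highest order among these $\tau_1$. Freezing turns the exponential into $e^{-rN(1-X)}$. So the coefficient of $N^{\nu-1}e^{-rN}$ in $R_{r,r}(z,z)$ is
\[
\sum_\xi\sum_{\mu\in D}e\bigl((\sigma,\bar\xi\mu)\bigr)\sum_{\tau_1}b_{\tau_1}\,e(-\tau_1q(\mu)),
\]
with constants $b_{\tau_1}$ that are not all zero. The frequency $\bar\xi\mu$ determines $q(\mu)$. If $R_{r,r}$ vanished, then $\sum_{\tau_1}b_{\tau_1}e(\tau_1)^n=0$ for all large $n$. This is impossible, as the numbers $e(\tau_1)$ are distinct.
\end{proof}

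\begin{thebibliography}{99}
\bibitem{ABS} C.~Alfes-Neumann, K.~Bringmann and M.~Schwagenscheidt. On the rationality of cycle integrals of meromorphic modular forms. \emph{Math. Ann.} 376 (2020).
\bibitem{BMM} N.~Bergeron, J.~Millson and C.~Moeglin. The Hodge conjecture and arithmetic quotients of complex balls. \emph{Acta Math.} 216 (2016).
\bibitem{Bo95} R.~E.~Borcherds. Automorphic forms on $\mathrm O_{s+2,2}(\R)$ and infinite products. \emph{Invent. Math.} 120 (1995).
\bibitem{Bo98} R.~E.~Borcherds. Automorphic forms with singularities on Grassmannians. \emph{Invent. Math.} 132 (1998).
\bibitem{Bo99} R.~E.~Borcherds. The Gross--Kohnen--Zagier theorem in higher dimensions. \emph{Duke Math. J.} 97 (1999).
\bibitem{BHKRY} J.~H.~Bruinier, B.~Howard, S.~Kudla, M.~Rapoport and T.~Yang. Modularity of generating series of divisors on unitary Shimura varieties. \emph{Ast\'erisque} 421 (2020).
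\bibitem{GN} V.~Gritsenko and V.~Nikulin. Automorphic forms and Lorentzian Kac--Moody algebras, II. \emph{Internat. J. Math.} 9 (1998).
\bibitem{Hi} R.~M.~Hill. Residual finiteness of extensions of arithmetic subgroups of $\mathrm{SU}(d,1)$ with cusps. arXiv:2203.14793.
\bibitem{Ho14} E.~Hofmann. Borcherds products on unitary groups. \emph{Math. Ann.} 358 (2014); arXiv:1210.2542.
\bibitem{Ho22} E.~Hofmann. The Fourier--Jacobi expansion of the singular theta lift. arXiv:2212.05004.
\bibitem{Ig} J.~Igusa. \emph{Theta Functions}. Springer, 1972.
\bibitem{Ja} V.~Jarn\'ik. \"Uber die Gitterpunkte auf konvexen Kurven. \emph{Math. Z.} 24 (1926).
\bibitem{Ka} D.~Kazhdan. Some applications of the Weil representation. \emph{J. Analyse Math.} 32 (1977).
\bibitem{Ku} S.~Kudla. Another product for a Borcherds form. arXiv:1402.0443.
\bibitem{Sa} P.~Sarnak. Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series. \emph{Comm. Pure Appl. Math.} 34 (1981).
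\bibitem{Sh} G.~Shimura. Automorphic forms and the periods of abelian varieties. \emph{J. Math. Soc. Japan} 31 (1979).
\bibitem{ST} M.~Stover and D.~Toledo. Residual finiteness for central extensions of lattices in $\mathrm{PU}(n,1)$ and negatively curved projective varieties. arXiv:2108.12404.
\bibitem{We} A.~Weil. Sur certains groupes d'op\'erateurs unitaires. \emph{Acta Math.} 111 (1964).
\bibitem{Ya} H.~Yao. The injectivity of the Kudla--Millson lift on unitary Shimura varieties. arXiv:2611.21692.
\end{thebibliography}
\end{document}
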